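\documentclass[a4paper,abstracton,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\title{A short proof that connected regular graphs of infinite degree have distinguishing index at most two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Stawiski and Wilson proved that the edges of any connected regular graph of infinite degree can be colored with two colors so that no nontrivial automorphism preserves the coloring. We give a short proof that uses no earlier results: we write down an asymmetric forest and embed it as a spanning subgraph by a back-and-forth argument. We also shorten the proof of their theorem that three colors suffice whenever all degrees are infinite and each degree $\alpha$ occurs at most $2^\alpha$ times.
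\end{abstract}

All graphs in this note are simple and undirected. An edge coloring of a graph $G$, proper or not, is \emph{distinguishing} if the identity is the only automorphism of $G$ that respects the color of every edge. The smallest number of colors in such a coloring is the \emph{distinguishing index} $D'(G)$. A graph is \emph{asymmetric} if its automorphism group is trivial. If $G$ has an asymmetric spanning subgraph $F$, then $D'(G)\le 2$: make the edges of $F$ red and the remaining edges blue, and every color-preserving automorphism of $G$ is an automorphism of $F$.

Symmetry breaking by vertex colorings goes back to Babai \cite{Babai} and to Albertson and Collins \cite{AC}, and the edge version to Kalinowski and Pil\'sniak \cite{KP}. For connected $\alpha$-regular graphs, the bound $D'(G)\le 2$ was established for $\alpha=\aleph_0$ by Broere and Pil\'sniak \cite{BP} and for $\alpha=\aleph_\alpha$ by Lehner, Pil\'sniak, and Stawiski \cite{LPS}. The latter authors conjectured it for all infinite $\alpha$, and Stawiski and Wilson \cite{SW} confirmed the conjecture.

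The proof in \cite{SW} has three ingredients. A theorem of Andersen and Thomassen \cite{AT} supplies an $\alpha$-regular spanning tree. A theorem of Babai \cite{Babai} supplies many non-isomorphic asymmetric trees of order $\alpha$. Finally, a forest made of Babai's trees is completed, level by level, to an $\alpha$-regular tree. Our proof, given as Theorem \ref{thm:regular} below, keeps the idea of an asymmetric spanning forest but needs none of these ingredients. It rests on two lemmas, each proved from scratch by a single transfinite induction or recursion. The first exhibits the components of the forest explicitly, and the second places the forest directly in $G$. We then use the same lemmas to recover the other bounds of \cite{SW}, in Proposition \ref{prop:union} and Theorem \ref{thm:mindeg}.

The tools themselves are classical. Trees of decreasing sequences of ordinals are the standard examples of well-founded trees of prescribed rank, and the induction in Lemma \ref{lem:trees} is the usual invariance of rank (for ranks, see \cite[Section 2.E]{Kechris}). The existence of large asymmetric trees is Babai's result; for later developments see \cite{PS,IKLPS}. Lemma \ref{lem:span} is an instance of the back-and-forth method. The case of a regular tree as host, with components of order $\alpha$, is in \cite[proof of Lemma 1]{SW}, and Corsten, DeBiasio, and McKenney \cite{CDM} prove a countable statement of this kind for infinitely connected hosts. A greedy recursion of length $\alpha$ also appears in \cite{LPS}, where it gives every vertex a different degree in one color.

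We work in ZFC and regard a cardinal $\alpha$ as the set of ordinals below it. The \emph{order} of a graph is its number of vertices, and a graph is \emph{$\alpha$-regular} if all its degrees equal $\alpha$. A \emph{spanning forest} of $G$ is any acyclic subgraph with vertex set $V(G)$; it need not be maximal. A \emph{leaf} is a vertex of degree one.

Let $S$ be a set of at least two nonzero ordinals. We define a tree $T_S$ whose vertices are the empty sequence, called the \emph{root}, and all finite strictly decreasing sequences of ordinals with first term in $S$. Each nonempty sequence is joined to its \emph{parent}, obtained by deleting the last term. Thus a sequence ending in $\xi$ has exactly one child ending in $\eta$ for each $\eta<\xi$, and no other children. If $S\subseteq\alpha$ for an infinite cardinal $\alpha$, then $T_S$ has order at most $\alpha$.

\begin{lem}\label{lem:trees}
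If $\varphi\colon T_S\to T_{S'}$ is a graph isomorphism, then $S=S'$ and $\varphi$ is the identity. Hence any disjoint union of trees $T_S$ with distinct sets $S$ is asymmetric.
\end{lem}

\begin{proof}
The leaves are exactly the sequences ending in $0$. Every other nonempty sequence is adjacent to a leaf, obtained by appending $0$. Since $0\notin S$, the root is the only vertex that is neither a leaf nor adjacent to one. So $\varphi$ maps root to root, and therefore maps the children of each vertex $s$ onto the children of $\varphi(s)$.

We show by induction on $\xi$ that if $s$ ends in $\xi$, then so does $\varphi(s)$. The last terms of the children of $s$ are exactly the ordinals below $\xi$. By the induction hypothesis the same holds for the children of $\varphi(s)$, so $\varphi(s)$ ends in $\xi$. As $\varphi$ preserves both parents and last terms, it maps every sequence to itself. In particular $S=S'$.
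\end{proof}

The second lemma says that a forest with enough components can always be made to span. The spare components are used to cover the vertices that a greedy embedding would miss.

\begin{lem}\label{lem:span}
Let $\alpha$ be an infinite cardinal, let $G$ be an $\alpha$-regular graph of order $\alpha$, and let $F$ be a forest of order $\alpha$ with $\alpha$ components. Then $G$ has a spanning forest isomorphic to $F$.
\end{lem}

\begin{proof}
Choose a root in each component of $F$, and write $V(F)=\{x_\xi:\xi<\alpha\}$ and $V(G)=\{v_\xi:\xi<\alpha\}$. We place the vertices of $F$ on distinct vertices of $G$, doing the following at step $\xi<\alpha$.
\begin{enumerate}
\item If $v_\xi$ is vacant, place on it a root that has not yet been placed.
\item Walk from the root of the component of $x_\xi$ to $x_\xi$, placing each vertex that has not yet been placed. A root goes on any vacant vertex, and any other vertex goes on a vacant neighbor of its parent's position.
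\end{enumerate}
Each step places finitely many vertices. So during step $\xi$ the number of placed vertices is finite or at most $|\xi|$, and in either case less than $\alpha$. Since $F$ has $\alpha$ roots and every vertex of $G$ has $\alpha$ neighbors, the required choices are always available. The resulting injection is onto $V(G)$ by (1). By (2), it is defined on all of $V(F)$ and maps edges to edges.
\end{proof}

The theorem of Stawiski and Wilson \cite[Theorem 2]{SW} follows at once.

\begin{thm}\label{thm:regular}
For every infinite cardinal $\alpha$, every connected $\alpha$-regular graph $G$ has an asymmetric spanning forest. In particular, $D'(G)\le 2$.
\end{thm}

\begin{proof}
Each ball of finite radius in $G$ has at most $\alpha$ vertices, so $G$ has order $\alpha$. Let $F$ be the disjoint union of the trees $T_{\{1,\xi\}}$ for $2\le\xi<\alpha$. It has order $\alpha$ and has $\alpha$ components. By Lemma \ref{lem:trees} it is asymmetric, and by Lemma \ref{lem:span} a copy of it spans $G$.
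\end{proof}

To treat many graphs at the same time, we only need a larger supply of sets $S$.

\begin{prop}\label{prop:union}
Let $H$ be a disjoint union of graphs $H_i$, $i\in I$, where $H_i$ is $\alpha_i$-regular of infinite order $\alpha_i$. Suppose that each cardinal $\alpha$ equals $\alpha_i$ for at most $2^\alpha$ indices $i$. Then $H$ has an asymmetric spanning forest without isolated vertices.
\end{prop}

\begin{proof}
For infinite $\alpha$, the set $\alpha\setminus\{0\}$ has $2^\alpha=2^\alpha\cdot\alpha$ subsets of cardinality $\alpha$. We can therefore assign to each $i$ a family of $\alpha_i$ subsets of $\alpha_i\setminus\{0\}$, each of cardinality $\alpha_i$, so that no set is assigned to two indices. By Lemma \ref{lem:span}, $H_i$ is spanned by a copy of the disjoint union of the trees $T_S$ with $S$ assigned to $i$. The union of these copies is asymmetric by Lemma \ref{lem:trees}.
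\end{proof}

Taking the $H_i$ to be components, we see that $D'(G)\le2$ for every $\alpha$-regular graph $G$ of order at most $2^\alpha$ with $\alpha$ infinite, which is \cite[Proposition 3]{SW}.

We turn to graphs that need not be regular. The next result is \cite[Theorem 4]{SW}, where it is credited to Wilson. We follow his plan of fixing a maximal family of regular subgraphs with a red forest and then telling the other vertices apart by their green neighbors. Two things are simpler here. A closure argument replaces the appeal to \cite{AT}, and dividing the vertices into layers beforehand removes the need for a poset of partial colorings.

\begin{thm}\label{thm:mindeg}
Suppose that all degrees in $G$ are infinite and that each infinite cardinal $\alpha$ is the degree of at most $2^\alpha$ vertices. Then $D'(G)\le 3$.
\end{thm}

\begin{proof}
Throughout, $\deg v$ denotes the degree of $v$ in $G$. Call a subgraph of $G$ a \emph{piece} if, for some $\alpha$, it is $\alpha$-regular, has order $\alpha$, and contains a vertex $v$ with $\deg v=\alpha$. By Zorn's lemma there is a maximal family of vertex-disjoint pieces. The hypothesis allows at most $2^\alpha$ of them to have order $\alpha$. So by Proposition \ref{prop:union} their union is spanned by an asymmetric forest $F$ without isolated vertices.

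Define \emph{layers} $L_\xi$ recursively. Let $L_0=V(F)$, and for $\xi>0$ let $L_\xi$ consist of the vertices $v$ that lie in no earlier layer but have $\deg v$ neighbors in earlier layers. The layers are disjoint, so from some point on they are empty. We claim that the set $R$ of vertices in no layer is empty. Each $u\in R$ has fewer than $\deg u$ neighbors outside $R$, and hence $\deg u$ neighbors in $R$. If $R\neq\emptyset$, pick $v\in R$ of least degree $\alpha$. Put $X_0=\{v\}$, and form $X_{n+1}$ from $X_n$ by including $\alpha$ neighbors in $R$ of each vertex of $X_n$. Then $\bigcup_{n\in\mathbb N}X_n$ induces an $\alpha$-regular graph of order $\alpha$ containing $v$. This is a piece disjoint from $V(F)$, contrary to maximality.

For each $v\notin L_0$, choose a set $C(v)$ of neighbors of $v$ in earlier layers, so that distinct vertices of the same degree receive distinct sets. To do this, list the vertices of degree $\alpha$ outside $L_0$ in a sequence of length at most $2^\alpha$ and choose in turn. Each vertex has $2^\alpha$ options, of which fewer than $2^\alpha$ have been taken. Color the edges of $F$ red, the edges from each $v$ to $C(v)$ green, and all remaining edges blue. Then $C(v)$ is exactly the set of vertices in earlier layers joined to $v$ by a green edge.

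Let $\varphi$ be an automorphism preserving this coloring. Since $L_0$ is the set of ends of red edges, $\varphi$ restricts to an automorphism of $F$ and so fixes $L_0$ pointwise. Now let $\xi>0$ and suppose that $\varphi$ fixes all layers before $L_\xi$ pointwise. Then $\varphi(L_\xi)=L_\xi$ by the definition of $L_\xi$, and for $v\in L_\xi$ we have
\[
C(\varphi(v))=\varphi(C(v))=C(v).
\]
As $\varphi(v)$ and $v$ have the same degree, $\varphi(v)=v$. By induction, $\varphi$ is the identity.
\end{proof}

In particular, three colors suffice for every graph with infinite minimum degree and at most $2^{\aleph_0}$ vertices. The third color is used only to make $F$ recognizable, but our argument does not eliminate it. It thus leaves unanswered the following question from \cite{SW}.

\begin{question}
Does the hypothesis of Theorem \ref{thm:mindeg} imply $D'(G)\le 2$?
\end{question}

\end{document}
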